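\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{quest}[equation]{Question}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\title{The Exact Order of Numerical Koszul Duality\\ for Quantum Symmetric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

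\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite-dimensional Type 1 module over $U_q(\fg)$, with $\fg$ semisimple. For transcendental $q$, Tucker-Simmons proved that the quantum symmetric and exterior cubes of $V$ lose the same constituents relative to the classical cubes. He deduced the relation $h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1+O(z^4)$ conjectured by Berenstein and Zwicknagl.

We determine the exact order of this relation for every $V$ and every $q>0$. First we show that, at every $q>0$, the two quantum cubes are obtained by removing one and the same module from the classical cubes. Then we prove that the coefficient of $z^4$ is strictly positive unless $S_q(V)$ is flat, in which case the product of the two series is $1$. In particular every Koszul quantum symmetric algebra is flat, which answers a question of Tucker-Simmons, and flatness does not depend on $q\neq1$.
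\end{abstract}

\section{Introduction}

We begin with the problem and our results. We then describe the methods, the earlier literature and what is left open, and we fix notation.

\subsection{Motivation}

Berenstein and Zwicknagl \cite{BZ} attach to a finite-dimensional $U_q(\fg)$-module $V$ the quadratic algebras
\[
S_q(V)=T(V)/\langle \La_q^2V\rangle,\qquad \La_q(V)=T(V)/\langle S_q^2V\rangle .
\]
Here $S^2_qV$ and $\La^2_qV$ are the positive and negative spectral subspaces of the braiding on $V\ot V$. Either algebra is called \emph{flat} if its Hilbert series is the classical one. For most $V$ the algebras are not flat: they collapse in degree three.

One of the main theorems of \cite{TS} (see \S3.6.4 there, and also \cite{CT}) says that for transcendental $q>0$
\begin{equation}\label{eq:TS}
[S^3_qV]-[\La^3_qV]=[S^3V]-[\La^3V]
\end{equation}
in the Grothendieck ring. This gives the ``numerical Koszul duality''
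\begin{equation}\label{eq:NKD}
h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1+O(z^4)
\end{equation}
of \cite[Conjecture 2.26]{BZ}. For a Koszul algebra there is no error term. The thesis \cite{TS} asks whether $q$ must be transcendental, whether the quantum powers can exceed the classical ones at algebraic $q$ (\S1.3.7), and whether a Koszul quantum symmetric algebra must be flat (\S3.5.3). One would like to know, for every $V$ and every $q$, exactly how far \eqref{eq:NKD} extends.

\subsection{Collapsing, flatness and the Koszul property}

In Theorem \ref{thm:three} we prove that for \emph{every} $q>0$ there is a module $D(V)$ with
\[
[S^3V]-[S^3_qV]=[D(V)]=[\La^3V]-[\La^3_qV].
\]
The equality of the two outer terms turns out to be linear algebra. The substance is that they are the class of a module, and not merely of a virtual module. Dimensions can jump upward at special parameters, so semicontinuity does not give this.

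In Proposition \ref{prop:four} we construct a subquotient $E(V)$ of $V^{\ot4}$ such that
\[
h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1+\dim E(V)\,z^4+O(z^5).
\]
Our main result is Theorem \ref{thm:main}. It states that, for every semisimple $\fg$, every $V$ and every positive $q\ne1$,
\[
E(V)=0\iff S_q(V)\text{ is Koszul}\iff S_q(V)\text{ is flat}\iff D(V)=0,
\]
and that these conditions hold exactly for an explicit list of modules that does not depend on $q$. So \eqref{eq:NKD} either holds to all orders or fails at $z^4$.

\subsection{Technical tools}

We work with Drinfeld's model of the braiding, in which the braid generators are self-adjoint. The bound in degree three comes from an element of order three in the three-strand braid group modulo its center. In degree four, reversal of the tensor factors shows that $E(V)$ can vanish only if $V\ot D(V)$ embeds in both $S^4V$ and $\La^4V$. Passing to Levi subalgebras reduces the theorem to a short list of families. For each of them we find a constituent of $D(V)$ that is present at every $q\neq1$ and that prevents one of the two embeddings.

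\subsection{Previous work}

Rossi-Doria \cite{Ro} showed that the four-dimensional simple $U_q(\fsl_2)$-module is not flat. Over $\C(q)$, the bounds $[S^n_qV]\le[S^nV]$ and $[\La^n_qV]\le[\La^nV]$ are \cite[Main Theorem 2.21]{BZ}. For generic $q$, Zwicknagl \cite{Zw} classified the flat simple modules, and the simple modules in our list are his. Two ideas used below also come from his work: reduction to Levi subalgebras, and the operator $[t_{12},t_{23}]$ as the classical obstruction to flatness. We do not use his classification. It concerns generic $q$, and non-flatness alone does not give $E(V)\neq0$.

The space $E(V)$ is the usual measure of the failure of distributivity for a quadratic algebra in degree four; see \cite[Ch.~2]{PP}. The identity \eqref{eq:TS} was proved in \cite{CT,TS} by specialization, using the cactus group. Our use of the reversal operator follows the spirit of that argument.

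\subsection{Questions and future work}

At algebraic $q$ we bound the quantum powers of an arbitrary module by the classical ones only in degrees at most three. The following part of the question in \cite[\S1.3.7]{TS} is not settled here.

\begin{quest}
Is $\dim S^n_qV\le\dim S^nV$ for all $V$, all $n\ge4$ and all $q>0$?
\end{quest}

\subsection{Standard notation}

Our conventions for $U_q(\fg)$ and its braiding $\widehat R$ are those of \cite[\S2.6]{TS}. Modules are finite-dimensional and of Type 1, and $q>0$. The same letter denotes a quantum module and the corresponding $\fg$-module, which carries an inner product invariant under the compact form $G_0$. Simple roots are numbered as in Bourbaki. The \emph{labels} of a weight $\lambda$ are the numbers $(\lambda,\alpha_i^\vee)$, and its \emph{support} is the set of nodes with nonzero label.

The subspaces $S^n_qV$ and $\La^n_qV$ of $V^{\ot n}$ are the intersections of the $n-1$ adjacent copies of $S^2_qV$ and of $\La^2_qV$. For all $q>0$ they are isomorphic to the degree $n$ components of $S_q(V)$ and $\La_q(V)$. Moreover $S_q(V)^!=\La_q(V^*)$, and this algebra has the same Hilbert series as $\La_q(V)$ \cite[\S\S3.2.3--3.2.4]{TS}.

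\section{Preliminaries}

In this section we realize all the braidings on one fixed Hilbert space and introduce the reduction to Levi subalgebras.

\subsection{A continuous model for the braiding}

Let $t=\sum_a e_a\ot e^a$ be the Casimir tensor of the invariant form on $\fg$. It is self-adjoint on $V\ot V$. Put $\hbar=\log q/(\pi i)$, which is purely imaginary. The equation
\begin{equation}\label{eq:KZ}
G'(u)=\hbar\Bigl(\frac{t_{12}}{u}+\frac{t_{23}}{u-1}\Bigr)G(u)
\end{equation}
has unique solutions on $(0,1)$ of the form
\[
G_{(0)}=H_0(u)\,u^{\hbar t_{12}},\qquad G_{(1)}=H_1(1-u)\,(1-u)^{\hbar t_{23}},
\]
with $H_j$ holomorphic near $0$ and $H_j(0)=1$. Drinfeld's associator $\Phi=G_{(1)}^{-1}G_{(0)}$ is unitary and continuous in $q$, and it equals $1$ at $q=1$. It lies in the algebra generated by $t_{12}$ and $t_{23}$, and it does not change when central terms are added to them. Let $\tau$ denote the tensor flip. We use the following form of the Drinfeld--Kohno theorem.

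\begin{thm}[\cite{Dr,KL}; see \cite{NT}]
For every $q>0$, the finite-dimensional $\fg$-modules with associativity constraint $\Phi$ and braiding $\tau q^{t}$ form a braided monoidal category. It is equivalent to the braided category of Type 1 $U_q(\fg)$-modules, by an equivalence that preserves highest weights.
\end{thm}

We work in this model. The generators $X_i$ of the braid group act on $V^{\ot n}$ by unitary conjugates of $\tau_{i,i+1}q^{t_{i,i+1}}$, so they are self-adjoint. For $n=3$,
\[
X_1=\tau_{12}\,q^{t_{12}},\qquad X_2=\Phi^{-1}\tau_{23}\,q^{t_{23}}\,\Phi .
\]
Put $\sigma_i=\sgn X_i$. Then $S^n_qV=\bigcap_i\ker(\sigma_i-1)$ and $\La^n_qV=\bigcap_i\ker(\sigma_i+1)$.

Reading a word for the half twist $\Delta_n$ backward gives the same braid, so $\Delta_n$ is self-adjoint. Its square is central. Hence $r_n=\sgn\Delta_n$ is a unitary involution with $r_nX_ir_n=X_{n-i}$. It is continuous in $q$, and at $q=1$ it reverses the tensor factors.

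We allow two variations of the model. First, the invariant form may be scaled by any positive constant on each simple ideal. Second, fix a decomposition $V=\bigoplus_kV_k$ into simple modules. We may \emph{shift} $t$ by adding a real scalar $c_{kl}=c_{lk}$ on each $V_k\ot V_l$. The added operators commute with each other and with all $t_{ij}$. So a shift preserves the braid relations and changes neither the $\sigma_i$ nor $[t_{12},t_{23}]$.

\subsection{Symmetry groups and rigidity}

Let $\Gamma$ be a compact group of unitaries of $V$ whose action on $V\ot V$ commutes with $t$. We assume that $\Gamma$ contains the image of $G_0$ and, if $V$ is reducible, the unitaries that are scalar on each $V_k$. The smallest such group is used unless we say otherwise. All the operators above commute with $\Gamma$.

Square brackets denote classes in the representation ring $R(\Gamma)$. We write $[M]\le[N]$ if $M$ embeds in $N$. Restriction to $G_0$ gives statements in the Grothendieck ring of $U_q(\fg)$. By \emph{rigidity} we mean the fact that a continuous family of representations of a compact group has constant isomorphism class.

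\subsection{Faces}

\begin{dfn}
Let $I$ be a set of simple roots and $\fg_I$ the corresponding semisimple subalgebra, with the restricted form. A \emph{face} of $V$ is the $\fg_I$-module $V'$ generated by the highest weight vectors of some of the $V_k$.
\end{dfn}

\begin{lem}\label{lem:face}
The subspace $(V')^{\ot n}$ and its orthogonal complement are stable under the permutations, the $t_{ij}$ and the $\sigma_i$. On $(V')^{\ot n}$, the $\sigma_i$ are those of the $\fg_I$-module $V'$.
\end{lem}

\begin{proof}
The positive root vectors outside $\fg_I$ annihilate $V'$. So $t$ preserves $V'\ot V'$ and acts there as a shift of the Casimir tensor of $\fg_I$. The shift comes from the center of the Levi subalgebra. The complement is stable by self-adjointness.
\end{proof}

\section{Collapsing in degree three}

We cut $V^{\ot3}$ into representations of the three-strand braid group and bound the quantum cubes in each piece.

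\subsection{Blocks}

\begin{dfn}
A \emph{block} is a subspace $W\subseteq V^{\ot3}$ that is stable under the permutations and the $t_{ij}$, and on which $t_{12}+t_{13}+t_{23}$ is a scalar $\kappa$. We write $a,b,c$ for the multiplicities in $W$ of the trivial, sign and two-dimensional representations of the symmetric group.
\end{dfn}

The operator $t_{12}+t_{13}+t_{23}$ commutes with $\Gamma$. It also lies in the algebra generated by $\Gamma$, because it is expressed through the Casimir element and the projections onto multidegrees in the $V_k$. So each multiplicity space $\Hom_\Gamma(M,V^{\ot3})$, with $M$ irreducible, can be regarded as a block.

On a block we have $\Delta_3^2=q^{2\kappa}$. Put $X=q^{-\kappa/3}X_1$, $Y=q^{-\kappa/3}X_2$ and $s=r_3$. Then $XYX=s$, and therefore
\begin{equation}\label{eq:rels}
Y=sXs,\qquad XsX=Y^{-1}=sX^{-1}s,\qquad (sX)^3=1 .
\end{equation}
Let $W_\pm$ be the positive and negative spectral subspaces of $X$. They are the eigenspaces of $\tau_{12}$, and have dimensions $a+c$ and $b+c$. The spaces
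\[
Z_+=W_+\cap sW_+=W\cap S^3_qV,\qquad Z_-=W_-\cap sW_-=W\cap\La^3_qV
\]
are stable under $s$.

\subsection{The collapsing module}

\begin{prop}\label{prop:block}
For every block $W$ and every $q>0$, there is an integer $d(W)\ge0$ such that $\dim Z_+=a-d(W)$ and $\dim Z_-=b-d(W)$.
\end{prop}

\begin{proof}
Since $Z_-=(W_++sW_+)^\perp$, we have
\[
\dim Z_+-\dim Z_-=2\dim W_+-\dim W=a-b .
\]
It remains to show that $\dim Z_++\dim Z_-\le a+b$. By \eqref{eq:rels},
\[
H:=s+X+Y^{-1}=s\bigl(1+sX+(sX)^2\bigr).
\]
The operator $sX$ has cube $1$ and is a cyclic permutation at $q=1$. By rigidity its fixed space has dimension $a+b$, and so $H$ has rank $a+b$.

We show that $H$ is injective on $Z_+\oplus Z_-$. Let $u=u_++u_-\neq0$ with $u_\pm\in Z_\pm$, and put $u'=u_+-u_-$. Then $u'=(\sgn X)u=(\sgn Y)u$. With $p=|X|^{1/2}u'$ and $p'=|X|^{-1/2}su$, we get
\[
\langle u',Hu\rangle=\langle u',su\rangle+\langle u,|X|u\rangle+\langle u,|Y|^{-1}u\rangle
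=\langle p,p'\rangle+\|p\|^2+\|p'\|^2 .
\]
This is nonzero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{thm}\label{thm:three}
For every $V$ and every $q>0$ there is a $\Gamma$-module $D(V)$ such that
\[
[S^3_qV]=[S^3V]-[D(V)],\qquad [\La^3_qV]=[\La^3V]-[D(V)].
\]
\end{thm}

\begin{proof}
Give each irreducible $M$ the multiplicity $d(\Hom_\Gamma(M,V^{\ot3}))$.
\end{proof}

\section{Collapsing in degree four}

Here we identify the next coefficient of \eqref{eq:NKD} and bound it from below in terms of $D(V)$.

\subsection{The coefficient of $z^4$}

Let $P_i=\ker(\sigma_i-1)\subseteq V^{\ot4}$, and define
\[
E(V)=\frac{P_2\cap(P_1+P_3)}{(P_1\cap P_2)+(P_2\cap P_3)} .
\]
The involution $r_4$ acts on $E(V)$, $S^4_qV$ and $\La^4_qV$. A superscript $\pm$ denotes its $\pm1$-eigenspace.

\begin{prop}\label{prop:four}
For every $V$ and every $q>0$ we have
\[
h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1+\dim E(V)\,z^4+O(z^5),
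\]
and in $R(\Gamma)$
\begin{align*}
[E(V)^+]&=[V][D(V)]-[\La^4V]+[(\La^4_qV)^+]+[(S^4_qV)^-],\\
[E(V)^-]&=[V][D(V)]-[S^4V]+[(S^4_qV)^+]+[(\La^4_qV)^-].
\end{align*}
\end{prop}

\begin{proof}
Let $Q=V^{\ot4}/(P_1+P_3)\cong\La^2_qV\ot\La^2_qV$, and identify $V^{\ot4}/(P_1+P_2+P_3)$ with $\La^4_qV$. Consider the complex
\begin{equation}\label{eq:complex}
0\to S^4_qV\to(P_1\cap P_2)\oplus(P_2\cap P_3)\to P_2\to Q\to\La^4_qV\to0 .
\end{equation}
Its first two maps are $u\mapsto(u,-u)$ and addition. It is exact except at $P_2$, where the homology is $E(V)$.

Write $n=\dim V$, $s_k=\dim S^k_qV$ and $l_k=\dim\La^k_qV$. Then $s_2+l_2=n^2$, $s_2-l_2=n$ and $s_3-l_3=n^2$. So the coefficients of $z$, $z^2$ and $z^3$ vanish, and
\[
\dim E(V)=s_4-2ns_3+n^2s_2-l_2^2+l_4=s_4-ns_3+s_2l_2-nl_3+l_4
\]
is the coefficient of $z^4$. In particular $E(V)=0$ at $q=1$.

The involution $r_4$ acts on \eqref{eq:complex}, provided that we let it act by $-r_4$ on $S^4_qV$. It exchanges the two summands of the second term, and each of them has class $[V][S^3_qV]$. Hence
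\[
[E(V)^\pm]=[(S^4_qV)^\mp]-[V][S^3_qV]+[P_2^\pm]-[Q^\pm]+[(\La^4_qV)^\pm].
\]
The pair $\sigma_2,r_4$ defines an action of $(\mathbb Z/2)^2$, and the triple $\sigma_1,\sigma_3,r_4$ defines an action of the dihedral group of order $8$. By rigidity, $[P_2^\pm]$ and $[Q^\pm]$ do not depend on $q$. Now subtract the same identity at $q=1$, where $r_4$ is the identity on both $S^4V$ and $\La^4V$.
\end{proof}

\subsection{Obstructed modules}

From now on $q\neq1$.

\begin{dfn}
We call $V$ \emph{obstructed} if $D(V)\neq0$ and $E(V)\neq0$.
\end{dfn}

\begin{cor}\label{cor:obstructed}
\begin{enumerate}[(a)]
\item If the $\Gamma$-module $V\ot D(V)$ fails to embed in $\La^4V$, or fails to embed in $S^4V$, then $V$ is obstructed.
\item A module with an obstructed face is obstructed.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from the two identities in Proposition \ref{prop:four}. For (b), let $V'$ be a face. By Lemma \ref{lem:face}, $E(V')$ is a direct summand of $E(V)$. Also $(V')^{\ot3}$ and its complement are sums of blocks, so $\dim D(V)\ge\dim D(V')$ by Proposition \ref{prop:block}.
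\end{proof}

\section{Detecting collapse at every parameter}

The operator $\phi=[t_{12},t_{23}]$ anticommutes with transpositions, so it maps $\La^3V$ to $S^3V$. We call a block $W$ \emph{active} if $\phi(W\cap\La^3V)\neq0$. In this section we show how to find active blocks, and we give conditions under which an active block has $d(W)>0$ for all $q\ne1$.

\subsection{The classical obstruction}

Choose root vectors with $f_\alpha=e_\alpha^*$ and $(e_\alpha,f_\alpha)=1$, and write $f_i=f_{\alpha_i}$. Let $x\in V$ be a unit highest weight vector of weight $\lambda$, and put $m_\alpha=(\lambda,\alpha)$.

\begin{lem}\label{lem:phi}
Let $\alpha$ be a root with $m_\alpha>0$. Then $\phi(x\wedge f_\alpha x\wedge z)\neq0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $z\perp\fg x$ and $f_\alpha z\neq0$;
\item $z=f_\beta x$, where $0<m_\beta\neq m_\alpha$ and $f_\alpha f_\beta x\notin\fg x$.
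\end{enumerate}
\end{lem}

\begin{proof}
Define $j\colon V\to\fg$ by $(j(v),g)=\langle x,gv\rangle$. Then $j(x)$ is the element $h_\lambda\in\fh$ dual to $\lambda$, we have $j(f_\alpha x)=m_\alpha f_\alpha$, and $j$ vanishes on $(\fg x)^\perp$. Since $\phi=\sum e_a\ot[e^a,e_b]\ot e^b$, contracting the first two factors of $\phi(u\ot v\ot z)$ with $x$ gives $-[j(u),j(v)]z$. For $u\wedge v\wedge z$ we therefore get a fixed nonzero multiple of
\[
[j(u),j(v)]z+[j(v),j(z)]u+[j(z),j(u)]v .
\]
Take $u=x$ and $v=f_\alpha x$. In case (a) this expression is $-m_\alpha^2f_\alpha z$. In case (b) it is congruent to $(m_\beta^2-m_\alpha^2)f_\alpha f_\beta x$ modulo $\fg x$.
\end{proof}

\subsection{Blocks with few eigenvalues}

The next lemma passes from a single value of $q$ back to classical data.

\begin{lem}\label{lem:sub}
A subspace of a block that is stable under $X$ and $Y$ is itself a block.
\end{lem}

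\begin{proof}
The orthogonal projection $\Pi$ onto the subspace commutes with $X_1$ and $X_2$. As $q\ne1$, polar decomposition shows that $\Pi$ commutes with $\tau_{12}$ and $t_{12}$, and that $\Pi'=\Phi\Pi\Phi^{-1}$ commutes with $\tau_{23}$ and $t_{23}$. Hence
\[
G_{(0)}\Pi G_{(0)}^{-1}=H_0(u)\,\Pi\, H_0(u)^{-1}=H_1(1-u)\,\Pi'\,H_1(1-u)^{-1}
\]
is holomorphic at $0$ and at $1$, so it continues to an entire function. The residue of \eqref{eq:KZ} at infinity is skew-adjoint. Therefore $G_{(0)}$ and its inverse are bounded near infinity in the closed upper and lower half-planes. By Liouville's theorem the function is constant, so $\Pi=\Pi'$. Thus $\Pi$ commutes with all permutations and all $t_{ij}$.
\end{proof}

\begin{prop}\label{prop:two}
Let $W$ be an active block with $d(W)=0$. Then neither $Z_++XZ_+$ nor $Z_-+XZ_-$ is stable under $X$. In particular, $t_{12}$ has at least three eigenvalues on each of $W_+$ and $W_-$.
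\end{prop}

\begin{proof}
Suppose that $U=Z_-+XZ_-$ is stable under $X$. By \eqref{eq:rels},
\[
XsU=XZ_-+sX^{-1}Z_-\subseteq U+sU .
\]
So $W'=U+sU$ is stable under $X$ and $s$, and it is a block by Lemma \ref{lem:sub}. It contains $Z_-$. It is orthogonal to $Z_+$, because $U\subseteq W_-$. Proposition \ref{prop:block} shows that its multiplicities satisfy $b'-a'=\dim Z_-=b$. Hence $b'=b$ and $a'=0$. Then
\[
\phi(W\cap\La^3V)\subseteq W'\cap S^3V=0,
\]
which is a contradiction. The argument for $Z_+$ is the same: $\phi$ is skew-adjoint, so on an active block it is also nonzero on $W\cap S^3V$.
\end{proof}

\section{The basic obstructions}

We now produce three kinds of obstructed modules. For the first two kinds, $V\ot D(V)$ does not embed in $\La^4V$. For the third, it does not embed in $S^4V$.

A weight $n\lambda-\gamma$ of $V(\lambda)^{\ot n}$ is said to have \emph{depth} $\gamma$, and likewise in products of different simple modules. The depth of a constituent is that of its highest weight. On the block of highest weight vectors of depth $\gamma$, the eigenvalues of $t_{12}$ on $W_+$ and $W_-$ come from the constituents of depth $\preceq\gamma$ in $S^2V$ and $\La^2V$, respectively. On a constituent of depth $\gamma$ in $V(\lambda)^{\ot n}$, the usual Casimir computation gives
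\[
\sum_{i<j}t_{ij}=\binom n2(\lambda,\lambda)-(n\lambda+\rho,\gamma)+\tfrac12(\gamma,\gamma). \tag{$*$}
\]
For $n=2$ and $\gamma=\alpha_i$ this equals $(\lambda,\lambda)-2m_{\alpha_i}$.

\subsection{Direct sums}

\begin{prop}\label{prop:sums}
If some simple ideal of $\fg$ acts nontrivially on both $V(\lambda)$ and $V(\mu)$, then $V(\lambda)\oplus V(\mu)$ is obstructed.
\end{prop}

\begin{proof}
Pass to the face given by a shortest path $\alpha_1,\dots,\alpha_k$ from the support of $\lambda$ to that of $\mu$. Now $\lambda$ is supported at node $1$ and $\mu$ at node $k$, possibly with $k=1$. Let $x,x'$ be the highest weight vectors, and let $\gamma=\alpha_1+\dots+\alpha_k$. Lemma \ref{lem:phi}(a) applies to $\alpha=\alpha_1$ and $z=f_2\cdots f_kx'$. So there is an active block of highest weight vectors of bidegree $(2,1)$ and of some depth $\gamma'\preceq\gamma$.

In depth $\preceq\gamma$, the only constituent of $S^2V(\lambda)$ has depth $0$. The constituents of $V(\lambda)\ot V(\mu)$ in this range have depth $0$ or $\gamma$, since no proper subset of the path connects the two supports. Shift $t$ so that its two eigenvalues in depth $0$ agree. Then $t_{12}$ has at most two eigenvalues on $W_+$, and $d(W)>0$ by Proposition \ref{prop:two}.

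It follows that $V\ot D(V)$ has a vector of bidegree $(3,1)$ and depth $\gamma'$. But every depth in $\La^3V(\lambda)\ot V(\mu)$ contains $\alpha_1$ at least twice. Now apply Corollary \ref{cor:obstructed}(a).
\end{proof}

\subsection{Simple modules in rank at most two}

We write $(i,j)$ for $i\alpha_1+j\alpha_2$. The root $\alpha_1$ is long in $B_2$ and short in $G_2$.

\begin{prop}\label{prop:small}
The modules $V(\lambda)$ in the following table are obstructed. Row 2 includes the type $A_1\times A_1$.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|l|}
\hline
&$\fg$&$\lambda$&$\gamma$&$\alpha,\ z$&depths $\preceq\gamma$ of constituents\\ \hline
1&$A_1$&$m\omega_1,\ m\ge3$&$3\alpha_1$&$\alpha_1,\ f_1^2x$&$\La^2$: $\alpha_1,\ 3\alpha_1$\\
2&rank 2&$0<m_{\alpha_1}\ne m_{\alpha_2}>0$&$(1,1)$&$\alpha_1,\ f_2x$&$S^2$: $(0,0),(1,1)$\\
3&$B_2$&$\omega_1+2\omega_2$&$(2,1)$&$\alpha_1,\ z_0$&$S^2$: $(0,0),(1,1)$\\
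4&$G_2$&$2\omega_2$&$(2,3)$&$(2,1),\ f_2^2x$&$\La^2$: $(0,1),(2,3)$\\
5&$A_2$&$2\omega_1+2\omega_2$&$(2,1)$&$\alpha_2,\ f_1^2x$&$\La^2$: $(1,0),(0,1),(1,1),(2,1)$\\
6&$G_2$&$2\omega_1$&$(3,1)$&$(1,1),\ f_1^2x$&$\La^2$: $(1,0),(2,1),(3,1)$\\
&&&&&$S^2$: $(0,0),(2,0),(3,1)$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
We first justify the table. In row 3, the weight space of depth $(1,1)$ has basis $f_1f_2x,\ f_2f_1x$, and $z_0$ is a nonzero vector in it orthogonal to $[f_1,f_2]x$. If $f_1z_0=0$, then $z_0$ is also orthogonal to $e_{\alpha_1}f_1^2f_2x$, which is a nonzero multiple of $f_1f_2x$. This is impossible. So Lemma \ref{lem:phi} applies to the listed pair $\alpha,z$ in every row, through (b) in row 2 and through (a) elsewhere.

The last column is immediate in rows 1 and 2. In row 3 there is no constituent of depth $(2,1)$, because $e_{\alpha_1}^2$ is injective on the weight space $\C f_1^2f_2x$ while the first label of $\lambda$ is $1$. For rows 4--6, put $u=e^{-\alpha_1}$ and $v=e^{-\alpha_2}$. Up to depth $\gamma$, the normalized character of $V$ and the Weyl denominator are
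\[
\begin{array}{cll}
4:&1+v(1+u+u^2)+v^2(1+u+2u^2)+v^3u^2,\quad&1-u-v+uv^2,\\
5:&1+u+u^2+v(1+2u+2u^2),&1-u-v+u^2v,\\
6:&1+u+u^2+v(u+2u^2+2u^3),&1-u-v.
\end{array}
\]
The last column, and the multiplicities quoted below, are read off from these by the Weyl character formula.

In no row does $\La^4V$ have a weight of depth $\preceq\gamma$. In rows 1, 2, 3 and 5, the depths of four independent weight vectors have total height at least $4$. In row 6 their sum contains $\alpha_1$ at least four times. In row 4, if it contains $\alpha_2$ at most three times, then it contains $\alpha_1$ at least three times.

By Lemma \ref{lem:phi} there is an active block $W$ of highest weight vectors of some depth $\gamma'\preceq\gamma$. If $d(W)>0$, then $V\ot D(V)$ has a weight of depth $\gamma'$, and Corollary \ref{cor:obstructed}(a) finishes the proof. So suppose that $d(W)=0$. In row 5 the depths $(1,0)$ and $(0,1)$ give the same eigenvalue. Hence Proposition \ref{prop:two} leaves only rows 5 and 6, with $\gamma'=\gamma$. Rescaling the form only rescales $\log q$, so we may assume that $(\alpha_1,\alpha_1)=2$.

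\smallskip
\emph{Row 5.} Here $b=2$, so $\dim Z_-=2$. By $(*)$ we have $\kappa=6$, and the eigenvalues of $X$ on $W_-$ are $-q^2$, $-q^{-3}$ and $-q^{-6}$. The last two are simple, so $\dim\C[X]Z_-\le4$. Since $Z_-+XZ_-$ is not stable under $X$, its dimension must be $3$. Thus $Z_-\cap X^{-1}Z_-$ is a line $\C w$.

If $w$ and $Xw$ were independent, then $Z_-+XZ_-=\C[X]w$ would be stable. So $Xw=yw$ for a scalar $y$. The vector $w'=X^{-1}sw$ lies in $W_-$, and so does $sw'=XsXw=yXsw$. Hence $w'\in Z_-$. Also $Xw'=sw\in Z_-$, so $w'\in\C w$ and therefore $sw=\pm w$. Now $(sX)^3=1$ forces $|y|=1$, which is false.

\smallskip
\emph{Row 6.} Here $a=b=1$, $c=3$ and $\kappa=3$. The eigenvalues of $X$ are $q^7,q,q^{-8}$ on $W_+$ and $-q^3,-q^{-5},-q^{-8}$ on $W_-$. Their products are $\pi_+=1$ and $\pi_-=-q^{-10}$. Let $w_\pm$ span $Z_\pm$, with $sw_\pm=\epsilon_\pm w_\pm$. By Proposition \ref{prop:two}, both spaces $\C[X]w_\pm$ have dimension $3$.

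Put $B_{j,k}=\langle X^kw_-,sX^jw_+\rangle$. Then $B_{0,k}=B_{j,0}=0$. The relation $XsXw_\pm=\epsilon_\pm sX^{-1}w_\pm$ gives
\[
B_{1,k+1}=\epsilon_+B_{-1,k},\qquad B_{j+1,1}=\epsilon_-B_{j,-1}.
\]
In particular $B_{1,1}=B_{-1,-1}=0$. On $W_\pm$, the operator $X^2-\pi_\pm X^{-1}$ is a linear combination of $1$ and $X$. Taking $k=1$ and $j=1$, we obtain
\[
\pi_-B_{1,-1}=\epsilon_+B_{-1,1},\qquad \pi_+B_{-1,1}=\epsilon_-B_{1,-1}.
\]
As $|\pi_+\pi_-|\neq1$, all the $B_{j,k}$ vanish. So $s\,\C[X]w_+$ is orthogonal to a three-dimensional subspace of the four-dimensional space $W_-$. It therefore meets $W_+$ in dimension at least $2$. This intersection lies in $Z_+$, which contradicts $\dim Z_+=1$.
\end{proof}

\subsection{Self-dual modules}

In the next statement, a subscript $0$ denotes the traceless part. When $\fg$ is not simple, we assume that the form is scaled so that $m_{\alpha_i}$ is constant on the support of $\lambda$.

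\begin{prop}\label{prop:selfdual}
The following simple modules are obstructed.
\begin{enumerate}[(i)]
\item The adjoint module of a simple Lie algebra of rank at least $2$.
\item $S^2_0\C^n$ for $\fso_n$, $n\ge4$; $\La^2_0\C^{2n}$ for $\fsp_{2n}$, $n\ge3$; and the $26$-dimensional module of $F_4$.
\item $\C^2\ot\C^n$ for $\fsl_2\oplus\fso_n$, $n\ge3$; $\La^3_0\C^6$ for $\fsp_6$; $\La^3\C^6$ for $\fsl_6$; the half-spin modules of $\fso_{12}$; and the $56$-dimensional module of $E_7$.
\item $\C^2\ot\C^{2n}$ for $\fsl_2\oplus\fsp_{2n}$, $n\ge2$; the $7$-dimensional module of $G_2$; and the spin module of $\fso_7$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) let $\Gamma$ be the full automorphism group of the compact real form of $\fg$. Otherwise let $\Gamma$ be the image of $G_0$. In every case $V$ is a self-dual $\Gamma$-module. By Corollary \ref{cor:obstructed}(a) it suffices to show that
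\[
\Hom_\Gamma(\fg,V\ot D(V))\neq0,\qquad \Hom_\Gamma(\fg,S^4V)=0 .
\]

\emph{Step 1: $\phi$ is nonzero on $\La^3V$.} Let $y$ be a lowest weight vector; its weight is $-\lambda$. Except for the last two modules in (iv), there is a simple root $\alpha$ in the support such that $2\lambda-\alpha$ is neither a root nor zero. (For $\C^2\ot\C^n$ take the root of $\fsl_2$, for $\C^2\ot\C^{2n}$ take the first simple root of $\fsp_{2n}$, and otherwise take any.) Then Lemma \ref{lem:phi}(a) applies to $z=e_\alpha y$.

For the last two modules, $\beta=2\lambda-\alpha$ is a root, and $m_\beta/m_\alpha$ equals $3$ and $2$ respectively. The vector $f_\alpha f_\beta x$ is a nonzero multiple of $y$, and $y\notin\fg x$. So Lemma \ref{lem:phi}(b) applies.

\smallskip
\emph{Step 2: $\La^2V=N\oplus N'$, where $t$ is scalar on each summand and $N$ is either trivial or isomorphic to an ideal of $\fg$.} In (i) and (ii), $\fg\oplus V$ is a symmetric pair, of total type $\fg\oplus\fg$, $\fsl_n$, $\fsl_{2n}$ or $E_6$. Extend the invariant form to it. The Jacobi identity gives
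\[
\bigl(t(u\ot v-v\ot u),\,u'\ot v'\bigr)=([u,v],[u',v']).
\]
So $t$ vanishes on the kernel $N'$ of the bracket $\La^2V\to\fg$. It is scalar on the complement $N\cong\fg$; for $\fso_4$, use the symmetry under $O_4$.

In (iii), $\La^2V$ is the sum of a trivial module and the constituents whose depth is a simple root. For $\C^2\ot\C^{2n}$, it is the sum of $\fsl_2$ and such constituents. By $(*)$, the constituents whose depth is a simple root share one eigenvalue. For the last two modules, $\La^2V=\fg\oplus\C^7$.

\smallskip
\emph{Step 3: $\Hom_\Gamma(\fg,V\ot D(V))\ne0$.} An alternating tensor orthogonal to $N\ot V$ is an eigenvector of every $t_{ij}$, so $\phi$ kills it. By Step 1, there is then an irreducible $M\subseteq N\ot V$ whose block is active. By Step 2 and Proposition \ref{prop:two}, $M$ occurs in $D(V)$. Since $V\subseteq\fg\ot V$, we have $M\subseteq\fg\ot V$ in all cases. Self-duality now gives $\Hom_\Gamma(\fg,V\ot M)\neq0$.

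\smallskip
\emph{Step 4: $\Hom_\Gamma(\fg,S^4V)=0$.} We show that every equivariant homogeneous quartic map $F\colon V\to\fg$ is zero. Such a map is also equivariant under the complex group $G$, and $F(v)$ is fixed by the stabilizer of $v$.

In (i) this gives $F(\fh)\subseteq\fh$. The Chevalley involution lies in $\Gamma$ and is $-1$ on $\fh$. So $F(h)=F(-h)=-F(h)$ for $h\in\fh$, and $F=0$ because $G\fh$ is dense.

In (ii), the generic stabilizers contain the diagonal sign matrices of determinant $1$, the group $SL_2^n$, and the group $\mathrm{Spin}_8$, respectively. In (iv) they contain $SL_2\times Sp_{2n-2}$ (with $SL_2$ embedded diagonally), $SL_3$ and $G_2$; see the tables in \cite{PV}. None of these six groups fixes a nonzero vector of $\fg$.

In (iii) we have $V=\C x\oplus\mathfrak n_-x\oplus\mathfrak n_+y\oplus\C y$, so the orbit of $v=x+y$ under $\C^\times\times G$ is dense. Let $L$ be the Levi subgroup that stabilizes the lines $\C x$ and $\C y$. The kernel of the character $\lambda$ of $L$ fixes $v$. No root is proportional to $\lambda$, so $F(v)$ lies in the center of the Lie algebra of $L$. The longest Weyl element acts on this center by $-1$. Since $V$ is symplectic, that element has a representative $g$ with $gx=iy$ and $gy=ix$. Then $F(v)=F(iv)=gF(v)=-F(v)$, and so $F=0$.
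\end{proof}

\section{Numerical Koszul duality}

It remains to list the modules that have no obstructed face, and to check that they are flat and Koszul.

\subsection{Admissible modules}

\begin{dfn}\label{dfn:admissible}
A module $V=\bigoplus_kV_k$ is \emph{admissible} if each simple ideal of $\fg$ acts nontrivially on at most one $V_k$, and each nontrivial $V_k$ is one of the following, up to diagram automorphisms and ideals acting trivially:
\begin{itemize}
\item $\C^n$, $S^2\C^n$ or $\La^2\C^n$ for $\fsl_n$;
\item $\C^m\ot\C^n$ for $\fsl_m\oplus\fsl_n$, with roots of the same length in both ideals (as in the standard normalization);
\item the defining module of $\fso_n$, $n\ge5$, or of $\fsp_{2n}$;
\item a half-spin module of $\fso_{10}$, or a $27$-dimensional module of $E_6$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop:classify}
A module that is not obstructed is admissible.
\end{prop}

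\begin{proof}
We use Corollary \ref{cor:obstructed}(b) throughout. By Proposition \ref{prop:sums} we may assume that $V=V(\lambda)$ is simple and nontrivial. By rows 1 and 2 of Proposition \ref{prop:small}, all labels are at most $2$, and $m_{\alpha_i}$ is constant on the support.

Call a node \emph{linear} if it is an end node of a component of type $A$. Suppose that $i$ is not linear, and take a minimal connected subdiagram through $i$ in which $i$ is not linear. This subdiagram is $G_2$, or it is $B_k$, $C_k$ ($k\ge2$) or $D_k$ ($k\ge3$) with $i$ as its first node. We call it a \emph{test diagram} for $i$.

\smallskip
\emph{The support has at least two nodes.} Two adjacent support nodes would give the adjoint module of $A_2$, or row 3 or row 5, as a face. Two non-adjacent ones with a label $2$ would give $\C^2\ot\C^3$ or $S^2_0\C^4$. So all labels are $1$, and the support roots are mutually orthogonal and of equal length. Three of them would give $\C^2\ot\C^4$, so there are exactly two.

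If they lay in one component, the path between them would be simply laced and would give an adjoint module of type $A$. So they lie in different components. If one of them were not linear, its test diagram would give a fundamental module of $G_2$, or, together with the other node, one of the tensor products in Proposition \ref{prop:selfdual}(iii) and (iv). Hence $V=\C^m\ot\C^n$.

\smallskip
\emph{$\lambda=2\omega_i$.} A test diagram would give $S^2_0\C^n$, the adjoint module of $C_k$, or row 4 or row 6. So $i$ is linear and $V=S^2\C^n$.

\smallskip
\emph{$\lambda=\omega_i$.} In each of the following cases, $V$ has a face listed in Proposition \ref{prop:selfdual}.
\begin{itemize}
\item $A_n$ with $3\le i\le n-2$: the face $\La^3\C^6$.
\item $B_n$ or $C_n$ with $2\le i\le n-1$, and $D_n$ with $2\le i\le n-2$: the nodes $i-1,\dots,n$ give an adjoint module or $\La^2_0\C^{2k}$.
\item $B_n$ or $C_n$ with $i=n\ge3$: the last three nodes. $D_n$ with $n\ge6$ and $i\ge n-1$: the last six nodes.
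\item $G_2$, and $F_4$ with $i=1,4$: the module itself. $F_4$ with $i=2,3$: the subdiagram $B_3$.
\item $E_n$ with $i=3,4,5$, or with $i=6<n$: an adjoint module of type $D$. With $i=2$, with $i=1$ and $n\ge7$, or with $i=8$: the adjoint module of $E_6$, $E_7$ or $E_8$. With $i=7$: the $56$-dimensional module of $E_7$.
\end{itemize}
The remaining fundamental modules all appear in Definition \ref{dfn:admissible}.
\end{proof}

The converse is well known for these modules. We include a short proof that covers every $q>0$.

\begin{prop}\label{prop:admissible}
If $V$ is admissible, then $S_q(V)$ and $\La_q(V)$ are flat and Koszul.
\end{prop}

\begin{proof}
Different summands of $V$ braid by the flip, so $S_q(V)$ is the tensor product of the $S_q(V_k)$. We may therefore assume that $V$ is simple, of dimension $n$. The operator $t$ is scalar on $S^2V$ in the symplectic case, and on $\La^2V$ in all other cases. So $\Phi=1$ on $S^3V$ or on $\La^3V$, and that classical cube is contained in the corresponding quantum cube. By Theorem \ref{thm:three}, $D(V)=0$.

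The weight spaces of $V$ are one-dimensional. Order an orthonormal weight basis $x_1,\dots,x_n$ by increasing value of a generic linear functional that is positive on the positive roots. The vector $\widehat R(x_i\ot x_j)$ is a positive multiple of $x_j\ot x_i$, plus terms $x_k\ot x_l$ with $k>j$ and $l<i$. Hence $\langle w,\widehat Rw\rangle\ge0$ on the span of the $x_i\ot x_j$ with $i\le j$. That span is therefore a complement to $\La^2_qV$.

So in $S_q(V)$, each $x_jx_i$ with $j>i$ is a combination of monomials $x_kx_l$ of the same weight with $k\le l$. Comparing weights gives $k<j$, so these monomials are lexicographically smaller. Since $\dim S^3_qV=\binom{n+2}3$, the diamond lemma shows that the ordered monomials form a PBW basis. Thus $S_q(V)$ is flat and Koszul \cite[Ch.~4]{PP}.

The dual of an admissible module is admissible. Hence $\La_q(V)=S_q(V^*)^!$ is also Koszul and flat.
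\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\fg$ be a complex semisimple Lie algebra, let $q>0$ with $q\neq1$, and let $V$ be a finite-dimensional Type 1 $U_q(\fg)$-module. Then
\[
h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1+e\,z^4+O(z^5)\qquad\text{with } e=\dim E(V)\ge0,
\]
and the following are equivalent:
\begin{enumerate}[(a)]
\item $e=0$;
\item $h_{S_q(V)}(z)\,h_{\La_q(V^*)}(-z)=1$;
\item one, or equivalently both, of $S_q(V)$ and $\La_q(V)$ is Koszul;
\item one, or equivalently both, of $S_q(V)$ and $\La_q(V)$ is flat;
\item $D(V)=0$;
\item $V$ is admissible.
\end{enumerate}
\end{thm}

\begin{proof}
The expansion is Proposition \ref{prop:four}. By Proposition \ref{prop:admissible}, (f) implies (c) and (d) for both algebras. If either algebra is Koszul, then (b) holds by \cite[Ch.~2, Corollary 2.2]{PP}, and (b) implies (a). If either algebra is flat, then (e) holds by Theorem \ref{thm:three}. Finally, each of (a) and (e) shows that $V$ is not obstructed, and so implies (f) by Proposition \ref{prop:classify}.
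\end{proof}

Condition (f) does not involve $q$, so we obtain:

\begin{cor}
If $S_q(V)$ is flat or Koszul for one positive $q\neq1$, then it is flat and Koszul for all $q>0$. Otherwise, numerical Koszul duality fails in degree exactly four for every positive $q\ne1$.
\end{cor}

\end{document}
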